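\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[text={6.5in,9.2in},centering,letterpaper]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cY}{\mathcal{Y}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\diag}{diag}

\title{A short proof of the stability of planar vegetation stripes on sloped terrain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vegetation on dry hillsides often grows in bands that follow the contour lines. For a Klausmeier model in which water is rapidly advected downhill, Bastiaansen, Carter and Doelman constructed traveling stripes, gaps and fronts and proved, by exponential dichotomies and Lin's method, that they are spectrally stable in two space dimensions. We give a short, self-contained proof of these results. In an exponentially weighted space the water equation can be solved explicitly, and its solution operator has norm $\cO(\eps)$ on an entire half-plane of the spectral parameter. The stability problem thereby reduces, for all transverse wavenumbers at once, to a matrix of size one or two. The argument covers the four patterns together, and it improves the error in the critical eigenvalues from $\cO(|\eps\log\eps|^2)$ to $\cO(\eps^2)$.
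\end{abstract}

\section{Introduction}

Where rainfall cannot sustain a uniform plant cover, vegetation organizes into patterns. On a slope these are typically bands, which intercept the water running off the bare ground above them. A conceptual model for this mechanism, obtained by adding a carrying capacity to that of Klausmeier~\cite{Kl}, is
\begin{equation}\label{eq:model}
\begin{cases}
U_t=\eps^{-1}U_x+a-U-UV^2,\\
V_t=\Delta V-mV+(1-bV)UV^2.
\end{cases}
\end{equation}
Here $U$ is water, $V$ is biomass, and $x$ points uphill. The positive constants $a$, $m$ and $1/b$ measure rainfall, mortality and carrying capacity, and $0<\eps\ll1$. We write
\[
F(v)=(1-bv)v^2,\qquad f(u,v)=-mv+uF(v),\qquad g(u,v)=u-a+uv^2,\qquad \delta=\frac{\eps}{1+\eps c}.
\]
A planar wave $(U,V)=(u,v)(\xi)$, $\xi=x-ct$, then satisfies
\begin{equation}\label{eq:tw}
u'=\delta\, g(u,v),\qquad v''+cv'+f(u,v)=0 .
\end{equation}

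Bastiaansen, Carter and Doelman~\cite{BCD} found four kinds of such waves: stripes, gaps, and fronts of either orientation. Their main result~\cite[Theorems~4.2--4.4]{BCD} is that all four are spectrally stable against two-dimensional perturbations. The proof treats large transverse wavenumbers separately and splits the remaining spectral parameters into three regions. Near the origin, eigenfunctions are assembled by Lin's method from exponential dichotomies on four intervals. The required corner estimates and piecewise solutions are adapted from the work of Carter, de Rijk and Sandstede~\cite{CdRS} on the FitzHugh--Nagumo pulse, whose stability theory goes back to Jones~\cite{Jo} and Yanagida~\cite{Ya}; see~\cite{TNMKI} for planar pulses. Dichotomies remain the principal tool in recent work on slow-fast waves of this type~\cite{ACdRS}. The effect of adding water diffusion has been studied by formal asymptotics in~\cite{Ca}.

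In this article we obtain the same conclusions from one observation. In the norm $\|e^{\eta\xi}w\|_{L^2}$ with $\eta>0$, integration from $+\infty$ is a bounded operator. The linearized water equation therefore has a solution operator of norm $\cO(\eps)$, even though water responds over distances of order $1/\eps$. What is left is a \emph{scalar} second order operator plus a bounded perturbation that is small on a whole half-plane. The scalar operator is uniformly invertible apart from one translation mode for each interface, so the spectrum is that of a $1\times1$ or $2\times2$ matrix. An integration by parts gives its entries. The only quantitative information needed about the wave is that it differs from each limiting interface by $\cO(\eps(1+|\xi|))$, and this follows from two quadratures.

Several ingredients are borrowed. Exponential weights go back to Sattinger~\cite{Sat}. The same weight appears in~\cite{BCD,CdRS}, where it serves to keep the dichotomies uniform, and weighted spaces are used to construct pulses in~\cite{CC,FS}. Separating the interface modes of a scalar operator from a uniformly invertible remainder is the idea behind the SLEP method~\cite{NF,NMIF}. The compactness argument of Lemma~\ref{lem:gap} is of the kind used in~\cite{BCC,SH}. Ghazaryan and Latushkin~\cite{GL} recently used a Schur complement to exclude large eigenvalues in singularly perturbed systems; here it also locates the small ones. As in~\cite{BCD,CdRS}, the first order correction to the profile is removed by differentiating~\eqref{eq:tw}. Finally, so as not to rely on any result of~\cite{BCD}, we include an existence proof. It is a version of the classical shooting argument of Carpenter~\cite{Car} and Hastings~\cite{Ha}.

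The article is organized as follows. In \S\ref{sec:slowfast} we describe the singular orbits, and in \S\ref{sec:persist} we show that they persist. In \S\ref{sec:stab} we deal with the essential spectrum and state the main result, Theorem~\ref{thm:stab}, which is proved in \S\ref{sec:proof}. These two sections do not depend on \S\ref{sec:persist}. We close with a short discussion in \S\ref{sec:disc}. Throughout, $a,b,m$ are fixed, $\eps>0$ is sufficiently small, and $C$ denotes positive constants independent of $\eps$.

\section{Slow-fast structure of the traveling wave equation}\label{sec:slowfast}

This section recalls the singular orbits of~\cite{BCD}, in a notation that covers the four patterns simultaneously.

\subsection{Critical manifolds and layer fronts}

At $\eps=0$ the variable $u$ is a parameter, and the second equation of~\eqref{eq:tw} is called the layer problem. For $u>4bm$ set
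\[
v_+(u)=\frac{1+\sqrt{1-4bm/u}}{2b},\qquad k(u)=v_+(u)\sqrt{\frac{bu}{2}},
\qquad\text{so that}\qquad
f=v\Big(1-\frac{v}{v_+}\Big)\Big(\frac{2k^2v}{v_+}-m\Big).
\]
We have $k'>0$ and $k^2>m/2$. On the two \emph{branches} $v=0$ and $v=v_+(u)$, the derivative $f_v$ equals $-m$ and $m-2k^2$, respectively. Both values are negative, so both branches consist of saddles. Substitution shows that they are joined by the layer fronts
\begin{equation}\label{eq:fronts}
v(\xi)=\frac{v_+}{1+e^{\mp k\xi}},\qquad c=\pm\Big(\frac mk-k\Big).
\end{equation}
Along these fronts $F(v)>0$, since $0<v<1/b$.

\subsection{Slow flow and singular orbits}

On a branch $v=h(u)$, the function $u\mapsto g(u,h(u))$ has derivative at least $1$. Its zero, if there is one, is a rest state, and it attracts the slow flow as $\xi$ decreases. On $v=0$ this is the desert state $(a,0)$. On $v=v_+(u)$ it is the vegetated state, which is present exactly when $a/m>4b+1/b$. Put
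\[
\sigma(\rho)=\frac{b(2\rho+1)^2}{2\rho},\qquad \bar\rho=\min\Big\{2,\sqrt{1+4/(3b^2)}\Big\}.
\]
The patterns and their parameter ranges are the following.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llll}
\hline
pattern & state at $-\infty$ & state at $+\infty$ & range\\
\hline
stripe & desert & desert & $9b/2<a/m<\sigma(\bar\rho)$\\
gap & vegetated & vegetated & $\sigma(1/\bar\rho)+2/(b\bar\rho)<a/m<9b/2+2/b$\\
front & desert & vegetated & $a/m>4b+1/b$\\
front & vegetated & desert & $a/m>4b+1/b$\\
\hline
\end{tabular}
\end{center}
Stripes and gaps are called pulses.

We trace each singular orbit from right to left. Write the state at $+\infty$ as $(u_0,h_0(u_0))$, where $h_0$ is its branch, and let $h_1$ be the other branch. The orbit begins with the layer front $v_0$ at $u=u_0$ for which $v_0(+\infty)=h_0(u_0)$. Let $c_*$ be the speed of this front. The orbit then drifts along $h_1$, and in the case of a front it ends at the rest state on $h_1$. In the case of a pulse it drifts until $u=u_1$, where
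\[
k(u_0)k(u_1)=m .
\]
By~\eqref{eq:fronts}, the layer front $v_1$ at $u=u_1$ with $v_1(+\infty)=h_1(u_1)$ also has speed $c_*$. The orbit follows $v_1$ and returns along $h_0$ to its starting point.

For this to make sense, $u_1$ must exist and be reached by the slow flow:
\begin{equation}\label{eq:drift}
(u_0-u_1)\,g(u,h_1(u))>0\quad\text{on the closed interval between $u_0$ and $u_1$.}
\end{equation}
To check this, note that $u=m\sigma(k^2/m)$ and $uv_+^2=2k^2/b$. The ranges in the table thus say that $k(u_0)^2/m$ equals $\rho$ for the stripe and $1/\rho$ for the gap, with $1<\rho<\bar\rho$. Since $\rho<2$, the value $u_1>4bm$ exists, with $u_1<u_0$ for the stripe and $u_1>u_0$ for the gap. Moreover,
\[
g(u_1,h_1(u_1))=\pm\frac{3bm}{2\rho}\Big(1+\frac{4}{3b^2}-\rho^2\Big),
\]
with the upper sign for the stripe. Monotonicity of $g(u,h_1(u))$ now gives~\eqref{eq:drift}.

From now on $j=0$ for fronts and $j\in\{0,1\}$ for pulses. With $k_j=k(u_j)$, formula~\eqref{eq:fronts} yields
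\begin{equation}\label{eq:decay}
C^{-1}e^{-k_j|\xi|}\le|v_j'|\le Ce^{-k_j|\xi|},\qquad |v_j''|\le k_j|v_j'|,\qquad |c_*|<k_j .
\end{equation}
The operator $A_j=\partial_\xi^2+c_*\partial_\xi+f_v(u_j,v_j)$ annihilates $v_j'$, and hence
\begin{equation}\label{eq:wronski}
e^{c_*\xi}v_j'\,A_jz=W[z]',\qquad W[z]:=e^{c_*\xi}(v_j'z'-v_j''z)=e^{c_*\xi}(v_j')^2\,(z/v_j')' .
\end{equation}
We also define
\begin{equation}\label{eq:beta}
M_j=\int_\R e^{c_*\xi}(v_j')^2\,d\xi,\qquad
\beta_j=\frac{g(u_j,v_j(+\infty))}{M_j}\int_\R e^{c_*\xi}F(v_j)\,v_j'\,d\xi .
\end{equation}
Then $\beta_0=0$, because $g$ vanishes at a rest state. Also $\beta_1>0$ by~\eqref{eq:drift}, because $v_1'$ has the sign of $u_0-u_1$.

\subsection{Existence result}

The next definition spells out what it means for a wave to be a perturbation of a singular orbit.

\begin{Definition}\label{def:follow}
Consider a family of solutions $(u,v)$ of~\eqref{eq:tw}, one for each small $\eps>0$, with speeds $c=c_*+\cO(\eps)$, with the limits given in the table, and with $u$ in a fixed compact subset of $(4bm,\infty)$. The family \emph{follows the singular orbit} if there are points $\xi_j=\xi_j(\eps)$, with $\xi_1<\xi_0$ for pulses, such that:
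\begin{enumerate}[(a)]
\item $(u,v,v')(\xi_j+\cdot)\to(u_j,v_j,v_j')$ locally uniformly as $\eps\to0$;
\item for each $\theta>0$ there is $R$ such that, for small $\eps$, we have $|v-h(u)|+|v'|\le\theta$ outside $\Omega_R=\bigcup_j[\xi_j-R,\xi_j+R]$. Here $h$ is $h_0$, $h_1$ and (for pulses) $h_0$ again on the components of $\R\setminus\Omega_R$, listed from right to left.
\end{enumerate}
\end{Definition}

For such a family $(u,v,v')$ is uniformly bounded. Hence $|u'|\le C\eps$, and $\xi_0-\xi_1\ge1/(C\eps)$ for pulses. Moving $\xi_j$ by $o(1)$, we may and do assume that $v(\xi_j)=v_j(0)$.

\begin{Theorem}[Stripes, gaps and fronts]\label{thm:exist}
For each pattern and all parameters in its range, there is a family of traveling waves of~\eqref{eq:model} that follows the singular orbit. For pulses,
\[
\eps(\xi_0-\xi_1)\to\int_{u_1}^{u_0}\frac{du}{g(u,h_1(u))}\qquad\text{as }\eps\to0 .
\]
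\end{Theorem}

\begin{Remark}
The ranges are those of~\cite[\S2.5]{BCD}, where $\sigma(\bar\rho)$ is denoted by $\bar a_{\rm hyp}(b)$ and $\sigma(1/\bar\rho)+2/(b\bar\rho)$ by $\bar a(b)$. In the notation of~\cite[\S2.4]{BCD}, $c_*$ is $c^*(a)$ if the state at $+\infty$ is the desert and $\hat c(a)$ otherwise. (In the two front theorems of~\cite[\S2.5]{BCD} these symbols are interchanged.) The waves constructed there follow the singular orbits. We prove stability for every family that does so, and therefore need no uniqueness statement.
\end{Remark}

\section{Persistence of the singular orbits}\label{sec:persist}

In this section we prove Theorem~\ref{thm:exist} by shooting in $c$. Orbits are followed in the time $t=-\xi$, and a dot denotes $d/dt$.

\subsection{Flow near the branches and across the layers}

Let $I\subset(4bm,\infty)$ be a compact interval whose interior contains all $u$-values of the singular orbit, rest states included. For pulses we also require $g(u,h_1(u))\ne0$ on $I$, as~\eqref{eq:drift} permits. Near the saddle $(v,v')=(h_i(u),0)$ of the layer problem, choose coordinates $(X,Y)$, smooth in $(u,c)$, in which the local unstable and stable manifolds are $\{Y=0\}$ and $\{X=0\}$. For small $r$ and $c$ near $c_*$, system~\eqref{eq:tw} in the tube $\cN_i=\{u\in I,\ |X|,|Y|\le r\}$ reads
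\begin{equation}\label{eq:tube}
\dot X=\gamma_1X+\cO(\eps|g|),\qquad \dot Y=-\gamma_2Y+\cO(\eps|g|),\qquad \dot u=-\delta g .
\end{equation}
Here $\gamma_1,\gamma_2$ are functions bounded below by a constant $\gamma>0$, and $g=g(u,h_i(u))+\cO(|X|+|Y|)$. Fix $r$ so small that $g\neq0$ on the faces $u\in\partial I$ and, for pulses, on all of $\cN_1$. Each face is then crossed transversally in a single direction. Consequently the interior points whose orbits leave a tube form an open set, on which the exit point is continuous.

Choose $C_0$ so that the error terms in~\eqref{eq:tube} are at most $\gamma C_0\eps$. An orbit that lies in a tube for $t_1\le t\le t_2$ satisfies
\begin{equation}\label{eq:tubeest}
|X(t)|\le re^{-\gamma(t_2-t)}+C_0\eps,\qquad |Y(t)|\le re^{-\gamma(t-t_1)}+C_0\eps .
\end{equation}
Once $|X|\ge2C_0\eps$, the quantity $|X|$ increases and the orbit leaves within time $\cO(|\log\eps|)$. We call a path in the interior of a tube \emph{crossing} if $X\ge2C_0\eps$ at one end and $X\le-2C_0\eps$ at the other.

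\begin{Lemma}\label{lem:trap}
If $\cN_i$ contains a rest state, then every crossing path in $\cN_i$ contains a point whose forward orbit stays in $\cN_i$ and converges to that state.
\end{Lemma}

\begin{proof}
Let $u_\infty$ be the $u$-value of the rest state. The faces $u\in\partial I$ are entrance faces, so orbits can leave only through $X=r$ or $X=-r$. These alternatives define disjoint, nonempty, open subsets of the path. Hence some orbit never leaves. For this orbit let $\omega=\limsup_{t\to\infty}(|X|+|Y|)$. The last equation of~\eqref{eq:tube} gives $\limsup|u-u_\infty|\le C\omega$, and so $\limsup|g|\le C\omega$. The first two equations then give $\omega\le C\eps\omega$. Thus $\omega=0$ and $u\to u_\infty$.
\end{proof}

Orient $X$ so that the layer front $v_j$ leaves $\cN_j$ at $(X,Y)=(r,0)$. A sufficiently long fixed time later it lies in the interior of $\cN_{1-j}$, on $\{X=0\}$. In the layer problem this connection persists along the curve $c=c_j(u)$ given by~\eqref{eq:fronts}, and $c_j'\ne0$. It breaks at a nonzero rate when $c$ is varied. Indeed, the $c$-derivatives $z_\pm$ of the solutions on the two invariant manifolds solve $A_jz_\pm=-v_j'$ and decay at $\pm\infty$. By~\eqref{eq:wronski}, their components normal to the front differ by $W[z_+]-W[z_-]=M_j\neq0$.

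By smooth dependence on data and parameters, an orbit of~\eqref{eq:tw} that leaves $\cN_j$ at $(u,X,Y)=(u,r,\cO(\eps))$, with $(u,c)$ near $(u_j,c_*)$, therefore arrives after that fixed time in the interior of $\cN_{1-j}$, with
\begin{equation}\label{eq:split}
X=d_j(u,c)\,\big(c-c_j(u)\big)+\cO(\eps).
\end{equation}
Here $d_j$ is continuous and nonzero.

\subsection{Proof of Theorem~\ref{thm:exist}}

For $\eps\ge0$ small, the rest state $(u_0,h_0(u_0))$ has one simple eigenvalue with positive real part. Its strong unstable manifold depends smoothly on $(c,\eps)$, and at $\eps=0$ it is $\{u=u_0,\,Y=0\}$. One half of it, $\Gamma_c$, thus leaves $\cN_0$ at $(u_0+\cO(\eps),r,\cO(\eps))$. Let $c$ range over $J=[c_*-C_1\eps,c_*+C_1\eps]$. By~\eqref{eq:split}, for $C_1$ large the orbits $\Gamma_c$ arrive in $\cN_1$ along a crossing path. For fronts, Lemma~\ref{lem:trap} now provides the desired orbit.

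For pulses, $u$ moves in $\cN_1$ at a rate of order $\eps$ from $u_0$ past $u_1$ towards an endpoint $u_e$ of $I$. Every $\Gamma_c$ therefore leaves $\cN_1$, through $X=r$, $X=-r$ or $u=u_e$. As $c$ traverses $J$ in the appropriate direction, the exit point starts on the face $X=r$ with $u=u_0+o(1)$ and ends on the face $X=-r$. It can quit the first face only where $u=u_e$. Hence, for any fixed $C_2$, there is a subinterval of $J$ on which the exit point lies on $X=r$ and its $u$-value runs from one end of $[u_1-C_2\eps,u_1+C_2\eps]$ to the other. These orbits have spent time at least $1/(C\eps)$ in $\cN_1$, so $|Y|\le2C_0\eps$ at the exit by~\eqref{eq:tubeest}. If $C_2$ is large compared with $C_1$, then~\eqref{eq:split} shows that they arrive in $\cN_0$ along a crossing path. Lemma~\ref{lem:trap} gives a homoclinic orbit.

In both cases $c=c_*+\cO(\eps)$ and $u\in I$. Property~(a) follows from continuous dependence, and~(b) from~\eqref{eq:tubeest}. For pulses, (b) gives $u'=\delta\,(g(u,h_1(u))+\cO(\theta))$ on $[\xi_1+R,\xi_0-R]$. Separating variables and letting first $\eps\to0$ and then $\theta\to0$ yields the limit of $\eps(\xi_0-\xi_1)$. \qed

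\section{Stability}\label{sec:stab}

Fix any family that follows one of the singular orbits. Perturbations $e^{\lambda t+i\ell y}(p,w)(\xi)$ of the wave are governed by
\begin{equation}\label{eq:L}
\cL(\ell)=\begin{pmatrix}\delta^{-1}\partial_\xi-g_u&-g_v\\ F&A-\ell^2\end{pmatrix},\qquad A=\partial_\xi^2+c\,\partial_\xi+f_v .
\end{equation}
Coefficients without arguments are evaluated along the wave; in particular $g_u=1+v^2\ge1$. We abbreviate
\[
\mu=\lambda+\ell^2 .
\]
We consider $\cL(\ell)$ on $L^2$ and on the space $L^2_\eta$ with norm $\|w\|_\eta=\|e^{\eta\xi}w\|_{L^2}$. In each case its domain is $H^1\times H^2$ with the corresponding weight.

The weight is chosen as follows. By Definition~\ref{def:follow} there are $\kappa_0\in(0,\frac12)$ and $R$ such that $f_v\le-3\kappa_0$ outside $\Omega=\Omega_R$, and also at the rest states of the wave and at the points $(u_j,v_j(\pm\infty))$. Fix $\eta>0$ with
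\begin{equation}\label{eq:eta}
\eta^2+|c_*|\eta<\kappa_0,\qquad \eta<\min_j k_j-|c_*| .
\end{equation}
If $\Re\zeta\ge2\kappa_0$, then $\Re\sqrt{c^2/4+\zeta}\ge\sqrt{c^2/4+2\kappa_0}>|c|/2+\eta$. Thus, for $c$ equal or close to $c_*$,
\begin{equation}\label{eq:roots}
\text{the roots $\nu=-c/2\pm\sqrt{c^2/4+\zeta}$ of $\nu^2+c\nu=\zeta$ lie on opposite sides of the strip $|\Re\nu|\le\eta$.}
\end{equation}

\subsection{Essential spectrum and the weight}

We use the following standard theorem of Palmer~\cite{Pa}; see~\cite[\S3]{San} for the $L^2$ setting. Suppose a continuous matrix function $\mathcal A(\xi)$ has hyperbolic limits at $\pm\infty$ with equally many stable eigenvalues. Then $\partial_\xi-\mathcal A\colon H^1\to L^2$ is Fredholm of index zero.

\begin{Lemma}\label{lem:ess}
In the region $\Re\lambda>-1$, $\Re\mu\ge-\kappa_0$, the spectrum of $\cL(\ell)$ consists of eigenvalues, both on $L^2$ and on $L^2_\eta$. The eigenvalues and their Jordan chains are the same in the two spaces.
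\end{Lemma}

\begin{proof}
Write $\cL(\ell)-\lambda$ as a first order operator $\partial_\xi-\mathcal A$ acting on $(p,w,w')$. At a rest state, the eigenvalues $\nu$ of $\mathcal A$ solve
\[
\big(\delta(\lambda+g_u)-\nu\big)\big(\nu^2+c\nu+f_v-\mu\big)=\delta Fg_v .
\]
For $-\eta\le\Re\nu\le0$ the first factor has positive real part and the second has negative real part. Their product is then not a nonnegative number, whereas $\delta Fg_v\ge0$. So no root lies in this strip, and none enters it as the right-hand side is decreased to zero. By~\eqref{eq:roots}, one root lies to its left and two lie to its right.

Conjugation by any of the weights $1$, $e^{\eta\xi}$, $1+e^{\eta\xi}$ shifts each limit of $\mathcal A$ by $0$ or $\eta$. Hence $\partial_\xi-\mathcal A$ is Fredholm of index zero on $L^2$, on $L^2_\eta$ and on their intersection. This proves the first claim. In passing from either space to the intersection, which is dense in it, the kernel can only shrink and the annihilator of the range can only grow. As the index is unchanged, neither of them changes. Therefore a solution in either space lies in the intersection whenever its right-hand side does. The second claim follows by induction along a Jordan chain.
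\end{proof}

The case $\lambda=\ell=0$ of this proof shows that the rest states of~\eqref{eq:tw} are hyperbolic, so that $(u',v')$ decays exponentially. Thus $0$ is an eigenvalue of $\cL(0)$ in both spaces.

\subsection{Main stability result}

\begin{Theorem}[Spectrum of stripes, gaps and fronts]\label{thm:stab}
Consider a family of waves that follows one of the four singular orbits. There is $\kappa>0$ such that, for every $\ell_*\ge1$ and all sufficiently small $\eps>0$, the following hold on $L^2_\eta$.
\begin{enumerate}[(i)]
\item For all $\ell\in\R$ the spectrum of $\cL(\ell)$ lies in $\{\Re\lambda<0\}$, with the sole exception of the eigenvalue $0$ of $\cL(0)$.
\item This eigenvalue is algebraically simple. It extends to an even, real analytic branch $\lambda_0(\ell)$ of simple real eigenvalues, with $\lambda_0(0)=\lambda_0'(0)=0$ and
\[
\lambda_0(\ell)=-\ell^2\big(1+\cO(\eps^2)\big),\qquad \lambda_0''(\ell)=-2+\cO(\eps^2),\qquad |\ell|\le\ell_* .
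\]
\item Stripes and gaps have a second branch of simple real eigenvalues,
\[
\lambda_1(\ell)=-\ell^2-\beta_1\eps+\cO(\eps^2),\qquad|\ell|\le\ell_*,
\]
where $\beta_1>0$ is given by~\eqref{eq:beta}.
\item For all $\ell\in\R$, the rest of the spectrum of $\cL(\ell)$ lies in $\{\Re\lambda<-\kappa\}$.
\end{enumerate}
On $L^2$, statements (i) and (iv) hold as they stand, and $\lambda_j(\ell)$ is a simple eigenvalue whenever $\lambda_j(\ell)>-1$.
\end{Theorem}

This contains~\cite[Theorems~4.2--4.4]{BCD}. There $\lambda_1$ is called $\lambda_c$, and $\beta_1$ is written $M^{\rm d}_{\dagger,\eps}/M^{\rm d}_{\dagger,\lambda}$ for the stripe and $M^{\rm v}_{\diamond,\eps}/M^{\rm v}_{\diamond,\lambda}$ for the gap. The line $\Re\lambda=-1$ is essential spectrum of the desert state, and beyond it the branches are obtained in~\cite[\S5]{BCD}, as here, as eigenvalues of the weighted problem. Remark~\ref{rem:weight} explains why this reading is necessary.

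\section{Proof of the stability theorem}\label{sec:proof}

We estimate the profile in \S\ref{sec:profile}, invert the scalar operator $A-\mu$ away from the interface modes in \S\ref{sec:scalar}, and eliminate the water component in \S\ref{sec:water}. The proof is completed in \S\ref{sec:finish}.

\subsection{An estimate for the profile}\label{sec:profile}

\begin{Lemma}\label{lem:profile}
For each $j$ and all $\xi\in\R$,
\[
|u(\xi_j+\xi)-u_j|+|v(\xi_j+\xi)-v_j(\xi)|+|v'(\xi_j+\xi)-v_j'(\xi)|\le C\eps(1+|\xi|).
\]
\end{Lemma}

\begin{proof}
Translate so that $\xi_j=0$, and put
\[
z=v-v_j,\qquad \alpha=u(0)-u_j,\qquad \|z\|_*=\sup_\xi\frac{|z(\xi)|}{1+|\xi|},\qquad N=|\alpha|+\|z\|_*+\|z'\|_*<\infty .
\]
Since $u=u_j+\alpha+\cO(\eps|\xi|)$, it suffices to show that $N\le C\eps$. Subtracting the equations for $v$ and $v_j$ gives
\[
A_jz=G-\alpha F(v_j),\qquad |G|\le C\big(\eps(1+|\xi|)+|\alpha||z|+z^2\big).
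\]
Let $\theta>0$. By Definition~\ref{def:follow} and $|u'|\le C\eps$, there is $\tau>0$ such that, for small $\eps$, we have $|\alpha|\le\theta$, and $|z|\le\theta$ on $|\xi|\le\tau/\eps$. For all other $\xi$ we have $z^2\le C\le C\eps|\xi|/\tau$. Hence
\begin{equation}\label{eq:G}
\|G\|_*\le C\theta N+C(1+\tau^{-1})\eps,
\end{equation}
with $C$ independent of $\theta$.

On the other hand, $z$ and $z'$ are bounded, so $W[z]$ vanishes at $\pm\infty$ by~\eqref{eq:decay}. Integrate~\eqref{eq:wronski} over $\R$. As $F(v_j)v_j'$ has one sign, this gives $|\alpha|\le C\|G\|_*$. Integrating~\eqref{eq:wronski} from $+\infty$ if $\xi\geq0$, and from $-\infty$ if $\xi<0$, then gives
\[
|W[z]|\le C\|G\|_*(1+|\xi|)e^{c_*\xi-k_j|\xi|},\qquad\text{that is,}\qquad |(z/v_j')'|\le C\|G\|_*(1+|\xi|)e^{k_j|\xi|}.
\]
We integrate once more, starting from $z(0)=0$, and use $z'=v_j'(z/v_j')'+(v_j''/v_j')z$. The result is $N\le C\|G\|_*$. For $\theta$ small, this and~\eqref{eq:G} imply $N\le C\eps$.
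\end{proof}

\subsection{The scalar operator}\label{sec:scalar}

Let $\langle\psi,w\rangle=\int_\R\psi w\,d\xi$. The interface modes and their duals are
\[
\phi_j(\xi)=e^{-\eta\xi_j}\,v_j'(\xi-\xi_j),\qquad
\psi_j(\xi)=M_j^{-1}e^{\eta\xi_j}\,e^{c_*(\xi-\xi_j)}\,v_j'(\xi-\xi_j).
\]
By~\eqref{eq:decay} and~\eqref{eq:eta}, the functions $e^{\eta\xi}\phi_j$ and $e^{-\eta\xi}\psi_j$ are \emph{localized at $\xi_j$}, by which we mean bounded by $Ce^{-|\xi-\xi_j|/C}$. We have $\langle\psi_j,\phi_j\rangle=1$, while $\langle\psi_i,\phi_j\rangle$ is exponentially small in $1/\eps$ for $i\ne j$. Consequently
\begin{equation}\label{eq:decomp}
L^2_\eta=\operatorname{span}\{\phi_j\}\oplus\cY,\qquad \cY=\{w:\langle\psi_j,w\rangle=0\text{ for all }j\},
\end{equation}
and the projection $\Pi$ onto the first summand is bounded uniformly in $\eps$.

\begin{Lemma}\label{lem:gap}
There is $\kappa\in(0,\kappa_0)$ such that $\|w\|_\eta\le C\|(A-\mu)w\|_\eta$ for all small $\eps$, all $\mu$ with $\Re\mu\ge-\kappa$, and all $w\in\cY\cap H^2_\eta$.
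\end{Lemma}

\begin{proof}
Otherwise there are sequences $\eps\to0$, $\mu$ and $w\in\cY\cap H^2_\eta$ with $\liminf\Re\mu\ge0$, $\|w\|_\eta=1$ and $\|(A-\mu)w\|_\eta\to0$. Put $z=e^{\eta\xi}w$. Multiplying $e^{\eta\xi}(A-\mu)w$ by $\bar z$ and integrating, we get
\[
\mu=-\int|z'|^2+(c-2\eta)\int z'\bar z+\int(f_v+\eta^2-c\eta)|z|^2+o(1).
\]
The middle integral is purely imaginary, and $f_v+\eta^2-c\eta\le-2\kappa_0$ outside $\Omega$. Thus
\[
\int|z'|^2+\Re\mu+2\kappa_0\le C\int_\Omega|z|^2+o(1).
\]
These two relations show that $z$ is bounded in $H^1$, that $\mu$ is bounded, and that $\int_\Omega|z|^2$ stays away from zero. Along a subsequence, therefore, $\mu\to\mu_\infty$ and, for some $j$, the functions $z(\xi_j+\cdot)$ converge weakly in $H^1$ and locally uniformly to a limit $e^{\eta\xi}w_\infty\ne0$. This limit satisfies
\[
A_jw_\infty=\mu_\infty w_\infty,\qquad\Re\mu_\infty\ge0,\qquad\int e^{c_*\xi}v_j'\,w_\infty=0 .
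\]

The coefficients of $A_j$ converge exponentially at $\pm\infty$. At each end, the equation thus has a basis of solutions asymptotic to $e^{\nu\xi}$, with $\nu$ as in~\eqref{eq:roots} for $\zeta=\mu_\infty-f_v(u_j,v_j(\pm\infty))$. Since $w_\infty\in L^2_\eta$, only the decaying one occurs. It follows that $e^{c_*\xi/2}(w_\infty,w_\infty')$ decays exponentially at both ends. We may therefore multiply~\eqref{eq:wronski}, applied to $w_\infty$, by $\bar w_\infty/v_j'$ and integrate by parts:
\[
\mu_\infty\int e^{c_*\xi}|w_\infty|^2=-\int e^{c_*\xi}(v_j')^2\,\big|(w_\infty/v_j')'\big|^2 .
\]
As $\Re\mu_\infty\ge0$, the function $w_\infty$ is a multiple of $v_j'$. The orthogonality condition then forces $w_\infty=0$, a contradiction.
\end{proof}

\subsection{Elimination of the water component}\label{sec:water}

Fix $\ell_*\ge1$ and set $\Lambda=(\ell_*+1)^2+1$. From here on constants may depend on $\ell_*$. Let $\eps$ be so small that $\delta\Lambda\le\eta/2$, and let $\Re\lambda\ge-\Lambda$. The upper left entry $B_\lambda=\delta^{-1}\partial_\xi-g_u-\lambda$ of $\cL(\ell)-\lambda$ is then invertible on $L^2_\eta$, with
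\begin{equation}\label{eq:B}
(B_\lambda^{-1}w)(\xi)=-\delta\int_\xi^\infty\exp\Big(-\delta\int_\xi^s(\lambda+g_u)\Big)\,w(s)\,ds,
\qquad\|B_\lambda^{-1}\|\le\frac{2\delta}{\eta}.
\end{equation}
Indeed, after conjugation by $e^{\eta\xi}$ the kernel is bounded by $\delta e^{-\eta(s-\xi)/2}$, and nonzero homogeneous solutions grow at $+\infty$. Likewise $\partial_\xi^{-1}=-\int_\xi^\infty$ is bounded on $L^2_\eta$, and a Neumann series gives
\begin{equation}\label{eq:neumann}
B_\lambda^{-1}=\delta\big(\partial_\xi-\delta(\lambda+g_u)\big)^{-1}=\eps\,\partial_\xi^{-1}+\cO(\eps^2)\qquad\text{for }|\lambda|\le\Lambda .
\end{equation}
The Schur complement of $B_\lambda$ in $\cL(\ell)-\lambda$ is $T_\lambda-\mu$, where
\begin{equation}\label{eq:T}
T_\lambda=A+FB_\lambda^{-1}g_v,\qquad\|T_\lambda-A\|\le C\eps .
\end{equation}

\begin{Lemma}\label{lem:matrix}
The operators $T_\lambda\Pi$ and $\Pi T_\lambda$ have norm $\cO(\eps)$ on $L^2_\eta$, uniformly for $\Re\lambda\ge-\Lambda$. For $|\lambda|\le\Lambda$, the matrix of $\Pi T_\lambda\Pi$ in the basis $\{\phi_j\}$ is $-\eps\diag(\beta_j)+\cO(\eps^2)$.
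\end{Lemma}

\begin{proof}
Fix $j$. By the normalization of $\phi_j$ and $\psi_j$ we may translate so that $\xi_j=0$, and then $\phi_j=v_j'$. Denote formal transposes by a superscript $t$. Since $A_j\phi_j=0$ and $A_j^t\psi_j=0$, Lemma~\ref{lem:profile} and $c-c_*=\cO(\eps)$ give
\begin{equation}\label{eq:quasi}
|A\phi_j|\le C\eps(1+|\xi|)|\phi_j|,\qquad|A^t\psi_j|\le C\eps(1+|\xi|)|\psi_j| .
\end{equation}
Together with~\eqref{eq:T}, this proves the first claim.

Up to exponentially small errors, the matrix entries are $\langle\psi_i,T_\lambda\phi_j\rangle$. By~\eqref{eq:quasi} and the kernel bound for~\eqref{eq:B}, the function $e^{\eta\xi}T_\lambda\phi_j$ is localized at $\xi_j$. The entries with $i\ne j$ are therefore exponentially small.

For $i=j$, differentiate~\eqref{eq:tw} to obtain $Av'=-\delta F(v)g(u,v)$. By~\eqref{eq:quasi} and Lemma~\ref{lem:profile},
\[
\langle\psi_j,Av_j'\rangle=\langle\psi_j,Av'\rangle+\langle A^t\psi_j,v_j'-v'\rangle
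=-\eps\big\langle F(v_j)\psi_j,\ g(u_j,v_j)\big\rangle+\cO(\eps^2).
\]
By~\eqref{eq:neumann} and Lemma~\ref{lem:profile},
\begin{align*}
\langle\psi_j,FB_\lambda^{-1}g_vv_j'\rangle
&=\eps\big\langle F(v_j)\psi_j,\ \partial_\xi^{-1}\big[g_v(u_j,v_j)v_j'\big]\big\rangle+\cO(\eps^2)\\
&=\eps\big\langle F(v_j)\psi_j,\ g(u_j,v_j)-g(u_j,v_j(+\infty))\big\rangle+\cO(\eps^2).
\end{align*}
The sum of the two expressions is $-\eps\beta_j+\cO(\eps^2)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stab}}\label{sec:finish}

By Lemma~\ref{lem:ess} it is enough to work on $L^2_\eta$. We take $\kappa$ from Lemma~\ref{lem:gap}; it does not depend on $\ell_*$.

\paragraph{Reduction to a matrix.}
Let $\Re\lambda\ge-\Lambda$ and $\Re\mu\ge-\kappa$, for the moment regarded as independent. Write $T_\lambda$ as a block operator $(T_{ik})_{i,k=1,2}$ with respect to~\eqref{eq:decomp}. By Lemma~\ref{lem:matrix}, the blocks $T_{11}$, $T_{12}$ and $T_{21}$ have norm $\cO(\eps)$. In particular $\|T_{22}w-Aw\|_\eta\le C\eps\|w\|_\eta$, and Lemma~\ref{lem:gap} gives
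\[
\|w\|_\eta\le C\|(T_{22}-\mu)w\|_\eta,\qquad w\in\cY\cap H^2_\eta .
\]
For large real $\mu$ the operator $T_{22}-\mu$ is invertible, because $\diag(T_{11},T_{22})$ is a bounded perturbation of $\partial_\xi^2+c\,\partial_\xi$. A resolvent blows up at the boundary of the spectrum. The last estimate therefore shows that $T_{22}-\mu$ is invertible on the whole half-plane $\Re\mu\ge-\kappa$, with a uniformly bounded inverse. Hence
\[
S(\lambda,\mu)=T_{11}-T_{12}(T_{22}-\mu)^{-1}T_{21}
\]
is an analytic matrix function, of size one for fronts and two for pulses. By Lemma~\ref{lem:matrix},
\begin{equation}\label{eq:S}
S=\cO(\eps)\ \text{ uniformly},\qquad S=-\eps\diag(\beta_j)+\cO(\eps^2)\ \text{ if }|\lambda|\le\Lambda .
\end{equation}

Now put $\mu=\lambda+\ell^2$. Two steps of block Gaussian elimination turn $\cL(\ell)-\lambda$ into
\[
\diag(B_\lambda,\ S-\mu,\ T_{22}-\mu),
\]
by means of invertible triangular factors that are analytic in $\lambda$. Thus $\lambda$ is in the spectrum of $\cL(\ell)$ exactly when
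\[
E(\mu,\ell):=\det\big(\mu-S(\mu-\ell^2,\mu)\big)=0 .
\]
At a simple zero of $E(\cdot,\ell)$, Cramer's rule shows that the resolvent of $\cL(\ell)$ has a simple pole with a residue of rank one. Such a zero therefore gives an algebraically simple eigenvalue.

\paragraph{The critical eigenvalues.}
Let $|\mu|\le\kappa$, and allow $\ell$ to be complex with $|\ell|<\ell_*+1$. Then $|\lambda|\le\Lambda$, and~\eqref{eq:S} gives
\[
E=\mu+\cO(\eps^2)\quad\text{for fronts},\qquad
E=\mu(\mu+\beta_1\eps)+\cO\big(\eps^2(|\mu|+\eps)\big)\quad\text{for pulses}.
\]
For a large fixed $K$, the leading term dominates the error outside the disjoint discs $|\mu+\beta_j\eps|<K\eps^2$. By Rouch\'e's theorem, $E(\cdot,\ell)$ has one simple zero $\mu_j(\ell)$ in each disc, and it has no others with $|\mu|\le\kappa$. Being simple and unique, $\mu_j(\ell)$ is analytic and even in $\ell$, and real for real $\ell$. Set $\lambda_j(\ell)=\mu_j(\ell)-\ell^2$. This proves~(iii).

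Since $0$ is an eigenvalue of $\cL(0)$, we have $\mu_0(0)=0$, and evenness gives $\mu_0'(0)=0$. From $|\mu_0|<K\eps^2$, the Schwarz lemma and Cauchy's estimate we obtain
\[
|\mu_0(\ell)|\le K\eps^2|\ell|^2,\qquad|\mu_0''(\ell)|\le2K\eps^2,\qquad|\ell|\le\ell_* .
\]
This proves~(ii).

\paragraph{The remaining spectrum.}
Let $\ell\in\R$ be arbitrary, and let $\lambda$ be in the spectrum of $\cL(\ell)$ with $\Re\lambda\ge-\kappa$. Then $\Re\mu\ge-\kappa$, so $\mu$ is an eigenvalue of the matrix $S(\lambda,\mu)$, and $|\mu|\le C\eps$ by~\eqref{eq:S}. It follows that $\ell^2=\Re\mu-\Re\lambda\le C\eps+\kappa<1$. Hence $\lambda$ is one of the $\lambda_j(\ell)$, which proves~(iv). Statement~(i) follows from (ii)--(iv) and $\beta_1>0$. \qed

\begin{Remark}\label{rem:weight}
The restriction $\lambda_j(\ell)>-1$ on $L^2$ cannot be dropped. Consider the stripe, a fixed $|\ell|>1$, and $\lambda$ near $-\ell^2$. The spatial eigenvalue $\delta(\lambda+1)$ of the desert state now has negative real part, and the argument of Lemma~\ref{lem:ess} identifies the spectrum on $L^2$ with that on $L^2_{-\eta}$. For bounded $\lambda$ the reduction above works equally well on $L^2_{-\eta}$, where $\partial_\xi^{-1}=\int_{-\infty}^\xi$. This replaces $v_j(+\infty)$ by $v_j(-\infty)$ in~\eqref{eq:beta}, which makes both constants negative. The two $L^2$ eigenvalues near $-\ell^2$ thus exceed $-\ell^2$ by amounts of order $\eps$. They lie far inside the left half-plane and have no bearing on stability.
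\end{Remark}

\section{Discussion}\label{sec:disc}

We have derived the two-dimensional spectral stability of stripes, gaps and fronts in~\eqref{eq:model} from a single matrix reduction. Formula~\eqref{eq:B} has a direct ecological meaning: the water at a point depends only on the vegetation uphill of it. The uppermost interface receives water at its equilibrium level wherever it stands, which is why $\beta_0=0$. The lower interface of a pulse stands in a gradient $\eps g(u_1,v_1(+\infty))$ of the water supply, and this gradient restores its position at the rate $\beta_1\eps$.

The proof also shows where the absence of water diffusion enters. The operator $B_\lambda$ does not contain $\ell$, so the wavenumber appears only through the shift $\mu=\lambda+\ell^2$. With diffusion, $B_\lambda$ depends on $\ell$, and the lateral instabilities found in~\cite{Ca} for weaker advection become possible. Like~\cite{BCD}, we have not treated orbits through the fold $u=4bm$, where the bound $f_v\le-3\kappa_0$ fails, nor the limit $b=0$, nor nonlinear stability.

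\begin{thebibliography}{99}\small

\bibitem{ACdRS} M.~Avery, P.~Carter, B.~de Rijk and A.~Scheel. Spectral stability of pattern-forming fronts in the FitzHugh--Nagumo system. arXiv:2612.13431.

\bibitem{BCD} R.~Bastiaansen, P.~Carter and A.~Doelman. Stable planar vegetation stripe patterns on sloped terrain in dryland ecosystems. \emph{Nonlinearity}, 32:2759--2814, 2019. References are to the November 2018 preprint, arXiv:1811.10226.

\bibitem{BCC} P.~W. Bates, X.~Chen and A.~Chmaj. Traveling waves of bistable dynamics on a lattice. \emph{SIAM J. Math. Anal.}, 35:520--546, 2003.

\bibitem{Car} G.~A. Carpenter. A geometric approach to singular perturbation problems with applications to nerve impulse equations. \emph{J. Differential Equations}, 23:335--367, 1977.

\bibitem{Ca} P.~Carter. A stabilizing effect of advection on planar interfaces in singularly perturbed reaction-diffusion equations. arXiv:2310.13846.

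\bibitem{CdRS} P.~Carter, B.~de Rijk and B.~Sandstede. Stability of traveling pulses with oscillatory tails in the FitzHugh--Nagumo system. \emph{J. Nonlinear Sci.}, 26:1369--1444, 2016.

\bibitem{CC} C.-N. Chen and Y.~S. Choi. Traveling pulse solutions to FitzHugh--Nagumo equations. \emph{Calc. Var. Partial Differential Equations}, 54:1--45, 2015.

\bibitem{FS} G.~Faye and A.~Scheel. Existence of pulses in excitable media with nonlocal coupling. \emph{Adv. Math.}, 270:400--456, 2015.

\bibitem{GL} A.~Ghazaryan and Y.~Latushkin. Uniform high-frequency spectral bounds for singularly perturbed block operators. arXiv:2612.45459.

\bibitem{Ha} S.~P. Hastings. On the existence of homoclinic and periodic orbits for the FitzHugh--Nagumo equations. \emph{Quart. J. Math. Oxford}, 27:123--134, 1976.

\bibitem{Jo} C.~K. R.~T. Jones. Stability of the travelling wave solution of the FitzHugh--Nagumo system. \emph{Trans. Amer. Math. Soc.}, 286:431--469, 1984.

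\bibitem{Kl} C.~A. Klausmeier. Regular and irregular patterns in semiarid vegetation. \emph{Science}, 284:1826--1828, 1999.

\bibitem{NF} Y.~Nishiura and H.~Fujii. Stability of singularly perturbed solutions to systems of reaction-diffusion equations. \emph{SIAM J. Math. Anal.}, 18:1726--1770, 1987.

\bibitem{NMIF} Y.~Nishiura, M.~Mimura, H.~Ikeda and H.~Fujii. Singular limit analysis of stability of traveling wave solutions in bistable reaction-diffusion systems. \emph{SIAM J. Math. Anal.}, 21:85--122, 1990.

\bibitem{Pa} K.~J. Palmer. Exponential dichotomies and transversal homoclinic points. \emph{J. Differential Equations}, 55:225--256, 1984.

\bibitem{San} B.~Sandstede. Stability of travelling waves. In \emph{Handbook of Dynamical Systems}, Vol.~2, pages 983--1055. North-Holland, 2002.

\bibitem{Sat} D.~H. Sattinger. On the stability of waves of nonlinear parabolic systems. \emph{Adv. Math.}, 22:312--355, 1976.

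\bibitem{SH} W.~M. Schouten-Straatman and H.~J. Hupkes. Nonlinear stability of pulse solutions for the discrete FitzHugh--Nagumo equation with infinite-range interactions. \emph{Discrete Contin. Dyn. Syst.}, 39:5017--5083, 2019.

\bibitem{TNMKI} T.~Tsujikawa, T.~Nagai, M.~Mimura, R.~Kobayashi and H.~Ikeda. Stability properties of traveling pulse solutions of the higher dimensional FitzHugh--Nagumo equations. \emph{Japan J. Appl. Math.}, 6:341--366, 1989.

\bibitem{Ya} E.~Yanagida. Stability of fast travelling pulse solutions of the FitzHugh--Nagumo equations. \emph{J. Math. Biol.}, 22:81--104, 1985.

\end{thebibliography}
\end{document}
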